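\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\ps}{p_c^{\mathrm{site}}}
\newcommand{\pb}{p_c^{\mathrm{bond}}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Explicit gap at $1$ and optimal degree dependence for the percolation threshold of transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that site percolation on every transitive graph of degree $D$ and superlinear growth satisfies $p_c\le\min\{1-10^{-6},\,C/\sqrt D\}$, where $C$ is a universal constant. The order $1/\sqrt D$ is optimal, already for Cayley graphs. For bond percolation we obtain $p_c\le 1-e^{-26/D}$. The two numerical bounds have elementary proofs, which use neither Gromov's theorem nor its finitary versions.
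\end{abstract}

\section{Introduction}

\textbf{Motivation and main results.} Let $G=(V,E)$ be an infinite, connected, locally finite simple graph. Bernoulli site (resp.\ bond) percolation keeps each vertex (resp.\ edge) independently with probability $p$. The threshold $\ps(G)$ (resp.\ $\pb(G)$) is the infimum of the values of $p$ for which an infinite component survives with positive probability. We take $G$ to be vertex-transitive of degree $D$, and say that it has \emph{superlinear growth} if its balls satisfy $|B(o,r)|/r\to\infty$. When this fails, infinitely many spheres around $o$ have bounded size, and both thresholds equal $1$.

Benjamini \& Schramm \cite{BS} conjectured that superlinear growth implies $p_c<1$. This was proved by Duminil-Copin, Goswami, Raoufi, Severo \& Yadin \cite{DGRSY}, and Hutchcroft \& Tointon \cite{HT} gave a bound depending on $D$ alone. Panagiotis \& Severo \cite{PS} then found a \emph{gap at $1$}: there is a universal $\varepsilon_0>0$ such that $\ps\le1-\varepsilon_0$ for all Cayley graphs of superlinear growth. Lyons, Mann, Tessera \& Tointon \cite{LMTT} showed that one may take
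\[\varepsilon_0=\exp\{-\exp\{17\exp\{100\cdot8^{100}\}\}\}.\]

The gap was extended to transitive graphs by Easo, Severo \& Tassion \cite{EST} for bond percolation. For site percolation this was done recently by Bassil \cite{Bassil} and by Hartarsky, Severo \& Teixeira \cite{HST}. The latter authors prove that $\pb\le 1-e^{-C/D}$, as conjectured by Easo \& Hutchcroft \cite{EH}, and then apply the inequality $1-\ps\ge(1-\pb)^{D-1}$ of Grimmett \& Stacey \cite{GS}. These results rest on the structure theory of groups of polynomial growth, and they give no numerical value for the gap. The resulting bound on $\ps$ also does not improve as $D$ grows.

Our first result gives numerical constants for all transitive graphs.

\begin{theorem}\label{thm:gap}
Every transitive graph $G$ of degree $D$ and superlinear growth satisfies
\[\ps(G)\le1-10^{-6}\qquad\text{and}\qquad\pb(G)\le1-e^{-26/D}.\]
\end{theorem}

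Our second result determines how large $\ps$ can be for a given degree, up to a constant factor. To our knowledge, it was not previously known that $\ps\to0$ as $D\to\infty$, even for Cayley graphs.

\begin{theorem}\label{thm:degree}
There is a universal constant $C$ such that every transitive graph $G$ of degree $D$ and superlinear growth satisfies $\ps(G)\le C/\sqrt D$.
\end{theorem}

\begin{remark}
The order $1/\sqrt D$ cannot be improved. Consider the Cartesian product of $\Z^2$ with a complete graph on $n$ vertices, which is a Cayley graph of degree $n+3$. Two adjacent fibres are joined by an edge with open endpoints with probability at most $np^2$, and these events are independent for disjoint pairs of fibres. Counting self-avoiding paths in $\Z^2$ gives $\ps\ge1/(3\sqrt n)$.
\end{remark}

We have not determined the exact size of the gap, and $10^{-6}$ is not optimal. The natural candidate for the extremal graph is the $3$-$12$ lattice, for which $\ps=(1-2\sin\frac{\pi}{18})^{1/2}\approx0.8079$ and, numerically, $\pb\approx0.7404$. Easo \& Hutchcroft \cite{EH} ask whether it is extremal for bond percolation. Our theorems reduce this question to degrees $D\le19$, and its site version to bounded degrees. The constant in Theorem~\ref{thm:degree} is not explicit, because its proof uses Theorem~\ref{thm:TT} below.

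\medskip

\textbf{About the proofs.} Both theorems rely on a criterion for percolation in terms of edge isoperimetry, Theorem~\ref{thm:criterion}. A criterion of this kind, with $625$ in place of our constant $3.1$, is the main result of \cite{HST}. As in that paper, we repeatedly contract a smallest cluster along a random edge. This variant of Karger's algorithm \cite{Karger} comes from the recent AI-generated solution of the Benjamini--Schramm question on isoperimetric dimension; see \cite[Section 1]{HST} for an account and references. These works use the algorithm to sample cutsets in a Peierls argument. We show instead that a contraction, together with a slight weakening of the adjacent edges, cannot increase the connection probability on average (Lemma~\ref{lem:contract}). No union bound is then needed.

For Theorem~\ref{thm:gap} we also need explicit isoperimetric estimates. We first show by submodularity that the sphere of radius $r\ge1$ has at least $r+2$ vertices (Lemma~\ref{lem:spheres}). For groups, quadratic lower bounds on growth are classical; see \cite{WvdD}. The uncrossing of translates goes back to Watkins \cite{Watkins} and Mader \cite{Mader}, and was applied to isoperimetry by DeVos \& Mohar \cite{DM}. We combine the bound on spheres with the averaging argument of Coulhon \& Saloff-Coste \cite{CSC} and with a dichotomy of van den Heuvel \& Jackson \cite{HJ}: either large sets have edge boundary of order at least $D^2$, or $G$ splits into blocks of size of order at least $D$. Finally, we pass from bonds to sites through mixed percolation, an idea of Chayes \& Schonmann \cite{CS}.

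Theorem~\ref{thm:degree} does not follow from a comparison with bond percolation on $G$, since that would need bond parameters far below $1/D$. We construct an auxiliary graph whose vertices are groups of about $\sqrt D$ open sites. Random fluctuations in the set of open sites would spoil its isoperimetry in some places. To avoid this, we condition a random set to be dense in \emph{every} neighbourhood, and show that a slight thinning of the conditioned set is still dominated by a product measure (Proposition~\ref{prop:rich}). The edges of the auxiliary graph are short paths through at most two further sites, each open with probability of order $1/\sqrt D$.

\section{Preliminaries}

We fix an origin $o$, and write $N(x)$ for the set of neighbours of $x$ and $S_r$ for the sphere of radius $r$ around $o$. For a finite set $A$, let $\partial_EA$ be the set of edges with exactly one endpoint in $A$, and $\partial_VA$ the set of vertices outside $A$ with a neighbour in $A$. Given edge weights $w$, we write $w(F)=\sum_{e\in F}w(e)$. An edge of \emph{intensity} $\lambda$ is open with probability $1-e^{-\lambda}$, independently of all others.

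\subsection{Boundaries and blocks}

For finite sets $A$ and $A'$, and for $\partial$ equal to either $\partial_E$ or $\partial_V$, we have the standard inequalities
\begin{align}
|\partial(A\cup A')|+|\partial(A\cap A')|&\le|\partial A|+|\partial A'|,\label{eq:sub}\\
|\partial_E(A\setminus A')|+|\partial_E(A'\setminus A)|&\le|\partial_EA|+|\partial_EA'|.\label{eq:posi}
\end{align}
Since $G$ is simple and $D$-regular,
\begin{equation}\label{eq:trivial}
|\partial_EA|\ge|A|\,(D+1-|A|).
\end{equation}

Suppose that the images of a finite set $K$ under $\mathrm{Aut}(G)$ partition $V$. We then call them \emph{blocks}. The stabiliser of a block acts transitively on it. The \emph{quotient graph} has the blocks as vertices, two of them being adjacent if they are joined by an edge of $G$. It is transitive, and it has superlinear growth if $G$ does. Note that a transitive graph of superlinear growth has degree at least $3$.

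\subsection{Mass transport and volume growth}

A function on $V^2$ is \emph{invariant} if it is preserved by the diagonal action of $\mathrm{Aut}(G)$.

\begin{theorem}[{\cite[Section 8.2]{LP}}]\label{thm:mtp}
For every transitive graph there is a function $\mu:V\to(0,\infty)$ such that $\mu(y)/\mu(x)$ is invariant and every invariant $F\ge0$ satisfies
\[\sum_yF(x,y)=\sum_yF(y,x)\frac{\mu(y)}{\mu(x)}.\]
\end{theorem}

The graph is \emph{unimodular} if $\mu$ is constant. The next result is due to Tessera \& Tointon and builds on \cite{BGT}. We state it in the form used in \cite[Section 4]{HST}, and we need it only for Theorem~\ref{thm:degree}.

\begin{theorem}[{\cite[Corollary 7.1]{TT}}]\label{thm:TT}
There is a universal $c_0>0$ such that every transitive graph of degree $D$ and superlinear growth satisfies $|B(o,r)|\ge c_0Dr^2$ for all $r\ge1$.
\end{theorem}

\section{Proof of the explicit bounds}

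A \emph{rank} is a map $\ell$ from finite non-empty vertex sets to $\{0,1,2,\dots\}$ such that
\[\ell(K\cup K')>\min\{\ell(K),\ell(K')\}\qquad\text{whenever }K\cap K'=\emptyset.\]
The basic example is $\lfloor\log_2|K|\rfloor$. A sequence $(a_k)_{k\ge0}$ of positive numbers is \emph{admissible} if it is summable and $a_k\le\frac12\sum_{j>k}a_j$ for all $k$. This inequality holds at $k$ if $a_{j+1}\ge\frac23a_j$ for all $j\ge k$.

Theorem~\ref{thm:gap} follows from the next three statements.

\begin{theorem}\label{thm:criterion}
Consider a countably infinite, locally finite multigraph with edge weights $w\ge0$. Let $\ell$ be a rank and $(a_k)$ an admissible sequence such that $w(\partial_EK)\ge1/a_{\ell(K)}$ for all finite non-empty $K$. If $t>3.1\sum_ka_k$, then bond percolation with intensities $tw(e)$ has an infinite cluster with positive probability.
\end{theorem}

\begin{proposition}\label{prop:iso}
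On every transitive graph of degree $D$ and superlinear growth there are a rank $\ell$ and an admissible sequence $(a_k)$ such that $\sum_ka_k\le8.36/D$ and $|\partial_EK|\ge1/a_{\ell(K)}$ for all finite non-empty $K$.
\end{proposition}

\begin{lemma}\label{lem:sitebond}
Let $G$ have degree $D$. If bond percolation with intensity $t$ has an infinite cluster with positive probability, then so does site percolation with parameter $(1-\frac14e^{-Dt/2})^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $3.1\cdot8.36<26$, Theorem~\ref{thm:criterion} and Proposition~\ref{prop:iso} give an infinite cluster at intensity $26/D$. Lemma~\ref{lem:sitebond} then gives $\ps\le(1-\frac14e^{-13})^2<1-10^{-6}$.
\end{proof}

We begin with the comparison behind Theorem~\ref{thm:criterion}.

\begin{lemma}\label{lem:contract}
Let $o,o',v$ be distinct vertices of a finite loopless multigraph with edge intensities. Let $b$ be the total intensity at $v$, and let $\theta\in(0,1)$ satisfy $(1-\theta)b\ge\log4$. Choose an edge at $v$ with probability proportional to its intensity, multiply all intensities at $v$ by $\theta$, and contract the chosen edge. On average over the choice, this does not increase the probability that $o$ is connected to $o'$.
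\end{lemma}

\begin{proof}
Condition on the edges not incident to $v$. We may assume that they do not connect $o$ to $o'$. Let $bx$ and $by$ be the total intensities from $v$ to the clusters of $o$ and $o'$ respectively, so that $x+y\le1$. Put $X=1-e^{-\theta bx}$ and $Y=1-e^{-\theta by}$. The connection probabilities before and after the operation are
\begin{align*}
P&=(1-e^{-bx})(1-e^{-by}),\\
P'&=xY+yX+(1-x-y)XY=XY+x(1-X)Y+y(1-Y)X.
\end{align*}
Both vanish if $xy=0$, so by symmetry we assume that $0<x\le y$. The function
\[\varphi(x)=\frac{1-4^{-x}}x=\int_0^{\log4}e^{-ux}\,du\]
is convex and decreasing, and $\varphi(1/2)=1$. Hence $\varphi(x)\ge1$ and $\varphi(x)+\varphi(y)\ge2$. By the choice of $\theta$,
\[1-e^{-bx}=X+(1-X)(1-e^{-(1-\theta)bx})\ge X+(1-X)x\varphi(x),\]
and likewise for $y$. We multiply the two inequalities and drop a non-negative term. Writing $\psi(z)=(e^{\theta bz}-1)/z$, which is increasing, we obtain
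\[\frac{P-P'}{xy(1-X)(1-Y)}\ge\psi(y)(\varphi(x)-1)+\psi(x)(\varphi(y)-1)\ge\psi(x)(\varphi(x)+\varphi(y)-2)\ge0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Set
\[\sigma=t-3.1\sum_ja_j>0,\qquad t_k=\sigma+3.1\sum_{j\ge k}a_j,\qquad\theta_k=\frac{t_{k+1}}{t_{k+1}+a_k\log4}.\]
Admissibility gives $t_{k+1}\ge6.2a_k$, whence
\begin{equation}\label{eq:rec}
\frac{t_{k+1}}{\theta_k^2}=t_{k+1}+2a_k\log4+\frac{(a_k\log4)^2}{t_{k+1}}\le t_{k+1}+3.1a_k=t_k.
\end{equation}

Fix a finite set $\Lambda\ni o$ and identify its complement to a single vertex $o'$. We perform contractions, deleting loops, and regard each vertex of the contracted graph as a set of original vertices. Such a set is \emph{free} if it contains neither $o$ nor $o'$. At the start of stage $k\ge0$, all free sets will have rank at least $k$, and each edge $e$ will have intensity at least $t_kw(e)$. This holds for $k=0$.

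In stage $k$ we first lower the intensities to $t_{k+1}\theta_k^{-2}w(e)$, as \eqref{eq:rec} allows. Then, as long as some free set $K$ has rank $k$, we apply Lemma~\ref{lem:contract} at $K$ with $\theta=\theta_k$. The merged set is either not free or has rank greater than $k$. So each original vertex lies in at most one set chosen during the stage, and each intensity is multiplied by $\theta_k$ at most twice. Moreover, when $K$ is chosen, the edges of $\partial_EK$ have been multiplied at most once. The total intensity $b$ at $K$ therefore satisfies
\[(1-\theta_k)b\ge\frac{(1-\theta_k)t_{k+1}}{\theta_ka_k}=\log4,\]
so the lemma does apply. At the end of the stage, the conditions for stage $k+1$ hold.

After finitely many stages no free set remains. The set $K_o\subset\Lambda$ containing $o$ is then joined to $o'$ by edges of total intensity at least $\sigma w(\partial_EK_o)\ge\sigma/\max_ka_k$. No step has increased the connection probability on average. Hence
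\[\Pr[o\leftrightarrow\Lambda^c]\ge1-\exp(-\sigma/\max_ka_k),\]
uniformly in $\Lambda$.
\end{proof}

Lemma~\ref{lem:sitebond} is in the spirit of \cite{CS}. We include a proof because we need constants that do not depend on $D$.

\begin{proof}[Proof of Lemma~\ref{lem:sitebond}]
Put $x=Dt/2$, $M=1+(\log2)/x$ and $p=(1-\frac14e^{-x})^2$. Fix a finite $\Lambda\ni o$ and identify its complement to a vertex $o'$. Consider the mixed model in which the vertices other than $o,o'$ are open with probability $p$ and the edges have intensity $M^2t$. Its connections are less likely than those of site percolation with $o,o'$ open.

We treat the vertices $v\ne o,o'$ one at a time, declaring $v$ always open and dividing the intensities at $v$ by $M$. At the end we have bond percolation with intensities at least $t$. It thus suffices to check that no step increases $\Pr[o\leftrightarrow o']$.

Condition on everything except $v$ and its edges, and assume that $o$ and $o'$ are not already connected. Let $i,j$ be the new total intensities from $v$ to their clusters. Then $i+j\le DMt=2Mx$, and we need
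\[p(1-e^{-Mi})(1-e^{-Mj})\ge(1-e^{-i})(1-e^{-j}).\]
We may assume that $i,j>0$. The function
\[F(z)=\log\frac{1-e^{-Mz}}{1-e^{-z}}=\int_1^M\frac{z}{e^{uz}-1}\,du\]
is convex and decreasing, as $z/(e^z-1)$ is. So $F(i)+F(j)\ge2F(y)$, where $y=Mx=x+\log2$. Finally,
\[e^{-F(y)}\le1-e^{-y}(1-e^{-(M-1)y})\le1-\tfrac14e^{-x},\]
which gives $pe^{F(i)+F(j)}\ge1$, as required.
\end{proof}

We turn to Proposition~\ref{prop:iso}. From now on, $G$ is transitive and has superlinear growth. The first lemma is a weighted form of the inequality of \cite{CSC}, and it will be used again in Section~\ref{sec:degree}.

\begin{lemma}\label{lem:average}
If $G$ is not unimodular, then $|\partial_EA|\ge|A|$ for every finite $A$. In all cases, for every $r\ge1$ there are edge weights $\nu_r\ge0$, with sum at most $1$ at each vertex, such that
\[\nu_r(\partial_EA)\ge\frac{|A|}{24r}\qquad\text{whenever }2|A|\le|B(o,r)|.\]
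\end{lemma}

\begin{proof}
Let $\beta\ge1$ be the maximum of $\mu(y)/\mu(x)$ over directed edges $(x,y)$, and let $O$ be the orbit of a maximiser. By Theorem~\ref{thm:mtp}, each vertex is the tail of some number $a$ of edges of $O$ and the head of $\beta a$ of them.

If $\beta>1$, then $O$ contains no edge together with its reversal. Comparing heads and tails in $A$ shows that at least $(\beta a-a)|A|\ge|A|$ edges of $O$ lie in $\partial_EA$. This proves the first claim. If $\beta\ge1+1/r$, then giving weight $1/(a+\beta a)$ to the edges of $O$ yields $\nu_r(\partial_EA)\ge|A|/(2r+1)$.

Otherwise $\beta^r\le3$. Let $\gamma_x$ be a uniformly chosen geodesic from $x$ to a uniform point of $B(x,r)$, and put
\[\nu_r(e)=\frac1{12r}\sum_x\Pr[e\in\gamma_x].\]
By Theorem~\ref{thm:mtp}, $\sum_x\Pr[v\in\gamma_x]\le3(r+1)\le6r$ for every $v$. A geodesic has at most two edges at $v$, so the weights at $v$ sum to at most $1$. For $x\in A$, the path $\gamma_x$ ends outside $A$ with probability at least $1/2$, which gives the bound.
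\end{proof}

\begin{lemma}\label{lem:spheres}
For every $r\ge1$ we have $|S_r|\ge r+2$.
\end{lemma}

\begin{proof}
Let $h(r)$ be the minimum of $|\partial_VA|$ over finite sets $A\supset B(o,r)$. It is non-decreasing, and $|S_{r+1}|\ge h(r)$. It suffices to show that $h$ is strictly increasing and that $h(0)\ge3$.

Suppose that $h(r+1)=h(r)=k$. For each $x$, choose a finite set $A_x\supset B(x,r+1)$ with $|\partial_VA_x|=k$. Enumerate $V$ so that each $x_i$ with $i\ge2$ has an earlier neighbour, and put $U_i=A_{x_1}\cup\dots\cup A_{x_i}$. The set $U_{i-1}\cap A_{x_i}$ contains $B(x_i,r)$, so it has at least $k$ boundary vertices. By \eqref{eq:sub} and induction, $|\partial_VU_i|\le k$ for all $i$. Let $R$ be minimal with $|B(o,R)|\ge2|U_i|$. Lemma~\ref{lem:average} gives
\[k\ge\nu_R(\partial_EU_i)\ge\frac{|B(o,R-1)|}{48R}.\]
Letting $i\to\infty$ contradicts superlinear growth.

By transitivity, $k=h(0)$ is the least size of the vertex boundary of a finite non-empty set. Let $K$ be a smallest set attaining it. By \eqref{eq:sub}, two images of $K$ that intersect are equal, so these images are blocks. Let $K'$ be a block adjacent to $K$, and put $a=|K'\cap\partial_VK|$ and $a'=|K\cap\partial_VK'|$.

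If $a<|K|$, then $K'\setminus\partial_VK$ is non-empty and smaller than $K$, and it has at most $k-a'+a$ boundary vertices. This forces $a>a'$. But then $a'<|K|$, and the same argument gives $a'>a$. Hence $K'\subset\partial_VK$. So $k$ is at least the degree of the quotient graph, which is at least $3$.
\end{proof}

Define $g(0)=0$, $g(1)=1$ and $g(n)=\sqrt{n/6}+1/2$ for integers $n\ge2$. The increments of $g$ lie in $[0,1]$.

\begin{lemma}\label{lem:sqrt}
Suppose that $G$ is unimodular.
\begin{enumerate}
\item[(i)] If $|A|\ge3$, then $|\partial_EA|\ge\sqrt{2|A|/3}$.
\item[(ii)] If $A$ is a union of $n\ge2$ blocks of size $\kappa$, then $|\partial_EA|\ge\kappa g(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we take the blocks to be singletons and $n=|A|$. Put $\sigma=\sqrt{6n}$ and $r=\lfloor\sigma\rfloor-2$, so that $r\ge1$, and $r\ge2$ in (i). Define
\[M=\sum_{j=1}^r(j+2),\qquad L=\sum_{j=1}^rj(j+2),\qquad L'=\sum_{j=1}^r(j+1)(j+2).\]

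Give each ordered pair of blocks at distance $j\in[1,r]$ in the quotient graph a mass equal to $j+2$ divided by the size of a sphere of radius $j$ in that graph. This mass is at most $1$, by Lemma~\ref{lem:spheres} applied to the quotient. Send it along a uniform geodesic of the quotient, using at each step a uniform edge of $G$ between the two blocks concerned. The \emph{load} of an edge is the expected mass crossing it.

Each block sends mass $M$, and the masses are symmetric. The total load on $\partial_EA$ is therefore at least $2n(M+1-n)$. By Theorem~\ref{thm:mtp}, the loads of the edges at any vertex sum to $2L/\kappa$. In (i), the same theorem shows that the total mass visiting a vertex is $L'$. Hence
\[|\partial_EA|\ge\frac{2n(M+1-n)}{L'}\quad\text{in (i)},\qquad|\partial_EA|\ge\frac{\kappa n(M+1-n)}{L}\quad\text{in (ii)}.\]

Put $Q=6(M+1)=3r^2+15r+6$, and note that $6L=2r^3+9r^2+7r$ and $6L'=2r^3+12r^2+22r$. The two claims reduce respectively to
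\[\sigma(Q-\sigma^2)-6L'\ge0\qquad\text{and}\qquad\sigma^2(Q-\sigma^2)-6L(\sigma+3)\ge0.\]
Both expressions are concave in $\sigma\in[r+2,r+3]$. At the endpoints of this interval, the first equals $3r^2+2r+4$ and $3r^2+2r-9$, and the second equals $2r^2+17r+8$ and $8r^2+21r-27$. These values are positive in the relevant ranges of $r$.
\end{proof}

To capture the dependence on $D$, set
\[m=\lfloor D/3\rfloor+1,\qquad\Phi_0=\tfrac29(D+1)^2,\qquad\Phi=\min\{|\partial_EA|:m\le|A|<\infty\}.\]
By \eqref{eq:trivial},
\begin{equation}\label{eq:middle}
|\partial_EA|\ge\Phi_0\qquad\text{whenever }m\le|A|\le\tfrac23(D+1).
\end{equation}
The construction of blocks in the next lemma follows \cite{HJ}.

\begin{lemma}\label{lem:blocks}
Suppose that $G$ is unimodular and $\Phi<\Phi_0$. Then $\Phi=\kappa d$ for integers satisfying
\[\kappa>\tfrac23(D+1),\qquad1\le d\le m-1,\qquad\kappa\ge D+1-d.\]
Moreover, $|\partial_EA|\ge\kappa g(n)$ whenever $n\ge1$ is an integer and $|A|\ge n\kappa$.
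\end{lemma}

\begin{proof}
Let $K$ be a smallest set attaining $\Phi$, and let $\kappa=|K|$. By \eqref{eq:middle}, $\kappa>\frac23(D+1)$, so $\kappa\ge2m-1$. Suppose that an image $K'\ne K$ meets $K$. Then $K\cap K'$ or $K\setminus K'$ has at least $m$ elements, and \eqref{eq:sub} or \eqref{eq:posi} shows that this smaller set also attains $\Phi$. This is impossible, so the images of $K$ are blocks.

Every vertex has the same number $d\ge1$ of neighbours outside its block. Thus $\Phi=\kappa d$ and $\kappa\ge D+1-d$. Also $d<\Phi_0/\kappa<(D+1)/3$, so $d\le m-1$.

We now modify $A$ one block at a time. If a block $K'$ has $|A\cap K'|\ge m$, we add it to $A$. By \eqref{eq:sub}, the boundary does not grow. If $|A\cap K'|<m$, we remove $A\cap K'$ from $A$. Each removed vertex has at least $D-d-m+2$ neighbours in $K'\setminus A$ and only $d$ outside $K'$. The boundary therefore shrinks by at least $D+2-m-2d\ge D+4-3m\ge1$ per removed vertex.

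We end with a union of $n'\ge0$ blocks, having removed at least $(n-n')_+\kappa$ vertices. By Lemma~\ref{lem:sqrt}(ii), or directly if $n'\le1$,
\[|\partial_EA|\ge\kappa g(n')+\kappa(n-n')_+\ge\kappa g(n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Thresholds $1=n_0<n_1<\cdots$ with $n_{k+1}\le2n_k$ define a rank, by $\ell(A)=k$ for $n_k\le|A|<n_{k+1}$. Put $m'=2m-1$, and note that $m'\ge\max\{3,0.6D\}$. We treat sizes below and above $m'$ separately.

\emph{Sizes below $m'$.} Let $q\ge0$ be maximal with $2^q\le D/3$. We begin with the thresholds $1,2,\dots,2^{q+1},m'$. By \eqref{eq:trivial} and \eqref{eq:middle}, we may take
\[a_k=\frac1{2^k(D+1-2^k)}\quad(k\le q),\qquad a_{q+1}=\frac1{\Phi_0}.\]
Each of these numbers is at most $1/D$. For fixed $q$, the quantity $D\sum_{k\le q+1}a_k$ is largest at $D=3\cdot2^q$. There it is at most $1.85$, $2.16$ and $2.2$ for $q=0,1,2$ respectively. For $q\ge3$, we use $Da_0=1$, $Da_k\le2^{-k}+3/(2D)$ for $1\le k\le q$, and $Da_{q+1}\le9/(2D)$. These give the bound $2+(q+1)2^{-q-1}\le2.25$. So these ranks always contribute at most $2.25/D$.

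\emph{Sizes at least $m'$.} We shall choose the remaining $a_k$ with successive ratios at least $2/3$ and with sum $\Sigma\le6.11/D$. This suffices: after enlarging them by a common factor so that $\Sigma=6.11/D$, the whole sequence is admissible and has sum at most $8.36/D$. There are three cases.

\emph{Case 1: $G$ is not unimodular.} Use the thresholds $2^im'$ for $i\ge0$. By Lemma~\ref{lem:average}, we may take the values $(2/3)^i/m'$. Then $\Sigma=3/m'\le5/D$.

\emph{Case 2: $G$ is unimodular and $\Phi\ge\Phi_0$.} Use the same thresholds, and put $y=2.5\Phi_0^2/D$, so that $1\le y\le(D+1)^3/6$. By Lemma~\ref{lem:sqrt}(i), we may take the values $\Phi_0^{-1}\min\{1,\sqrt{y/2^i}\}$. Writing $\lceil\log_2y\rceil=\log_2y+u$ with $u\in[0,1)$, we get
\[\Phi_0\Sigma=\log_2y+u+(2+\sqrt2)2^{-u/2}\le\log_2y+2+\sqrt2,\]
by convexity in $u$. Therefore
\[D\Sigma\le\frac{9D}{2(D+1)^2}\bigl(3\log_2(D+1)+0.84\bigr).\]
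The right side is decreasing for $D\ge3$, and it is less than $5.8$ at $D=3$.

\emph{Case 3: $G$ is unimodular and $\Phi<\Phi_0$.} Take $\kappa$ and $d$ from Lemma~\ref{lem:blocks}, and let $J=\lceil\log_2(\kappa/m')\rceil\ge0$. Use the thresholds $2^jm'$ for $0\le j<J$, followed by $2^i\kappa$ for $i\ge0$. The boundary is at least $\Phi\ge\kappa$ in all these ranks, and at least $\kappa g(2^i)$ in the rank starting at $2^i\kappa$. Summing the terms with $i\le7$ and using $g(2^i)\ge\sqrt{2^i/6}$ for the others, we find
\[\sum_{i\ge0}\frac1{g(2^i)}<5.11,\qquad\sum_{i\ge5}\frac1{g(2^i)}<1.34.\]
The values $1/\kappa$ and $1/(\kappa g(2^i))$ thus give $\Sigma\le(J+5.11)/\kappa$. This is at most $6.11/D$ if $J\le1$ and $\kappa\ge D$. It is also at most $6.11/D$ if $J\ge2$, since then $\kappa>0.3\cdot2^JD$.

There remains the case $J\le1$ and $\kappa<D$. Here $2\le d\le D/3$, so $D\ge6$ and
\[\Phi\ge d(D+1-d)\ge2(D-1)\ge5D/3.\]
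We take the value $0.6/D$ for the first $J+5$ ranks and, as $\kappa>2D/3$, the value $1.5/(Dg(2^i))$ for $i\ge5$. Then $D\Sigma\le3.6+1.5\cdot1.34<6.11$. In each case the successive ratios are at least $2/3$.
\end{proof}

\section{Proof of the degree bound}\label{sec:degree}

Put $s=\lceil\sqrt D\rceil$. Call $X\subset V$ \emph{rich} if every vertex of $G$ has at least $2s$ neighbours in $X$. An \emph{$\eta$-thinning} of $X$ is obtained by deleting each of its points independently with probability $\eta$. We split Theorem~\ref{thm:degree} into two propositions.

\begin{proposition}\label{prop:rich}
Let $\eta\in(0,1)$, and let $D$ be large enough in terms of $\eta$. There is a random rich set whose $\eta$-thinning is stochastically dominated by site percolation with parameter $8s/(\eta D)$.
\end{proposition}

\begin{proposition}\label{prop:sprinkle}
There are universal constants $\eta\in(0,1)$ and $C_1$ such that the following holds for $D\ge C_1^2$. For every rich set $X$, the union of an $\eta$-thinning of $X$ and an independent site percolation with parameter $C_1/\sqrt D$ has an infinite cluster with positive probability.
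\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
For large $D$, the two propositions give $\ps\le8s/(\eta D)+C_1/\sqrt D$. The remaining degrees are covered by increasing $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rich}]
Put $\rho=4s/(\eta D)$, which is less than $1/2$ for large $D$. Let $X$ be site percolation with parameter $\rho$, and let $Y$ be its $\eta$-thinning. Fix a finite set $\Lambda$, and let $\mathcal R$ be the event that every $y\in\Lambda$ has at least $2s$ neighbours in $X$. Only finitely many vertices are involved in $\mathcal R$, and we restrict attention to them.

Conditioning on $\mathcal R$ does not change the law of $Y$ given $X$. We claim that for every vertex $v$ and every set $T\not\ni v$,
\begin{equation}\label{eq:holley}
\Pr[v\in Y\mid Y\setminus\{v\}=T,\ \mathcal R]\le2\rho.
\end{equation}

Before conditioning on $\mathcal R$, we can write $X=Y\cup Z$, where $Z$ is a site percolation independent of $Y$ with parameter $\rho\eta/(1-\rho+\rho\eta)\ge4s/D$. Write $\mathcal R=\mathcal R_1\cap\mathcal R_2$, where $\mathcal R_1$ collects the constraints at $y\in N(v)$ and $\mathcal R_2$ collects the others. Both events are increasing, and $\mathcal R_2$ does not depend on $v$. By the Chernoff bound, $\Pr[Z\in\mathcal R_1]\ge1-De^{-s/2}\ge1/2$ for large $D$. Harris' inequality now gives
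\[\Pr[T\cup Z\in\mathcal R]\ge\Pr[Z\in\mathcal R_1]\,\Pr[T\cup Z\in\mathcal R_2]\ge\tfrac12\Pr[T\cup\{v\}\cup Z\in\mathcal R].\]
Thus conditioning on $\mathcal R$ at most doubles the odds that $v\in Y$, which proves \eqref{eq:holley}.

Revealing the vertices one at a time, we deduce that $Y$ conditioned on $\mathcal R$ is dominated by site percolation with parameter $2\rho$. Finally, take a subsequential weak limit of the conditioned laws of $(X,Y)$ as $\Lambda\uparrow V$. In the limit $X$ is rich, $Y$ is still its $\eta$-thinning, and the domination persists.
\end{proof}

The proof of Proposition~\ref{prop:sprinkle} uses three lemmas. The first provides a single system of edge weights that works at all scales.

\begin{lemma}\label{lem:weights}
There are a universal $c_1>0$ and edge weights $\nu\ge0$, with sum at most $1$ at each vertex, such that $\nu(\partial_EA)\ge c_1D(|A|/D)^{1/4}$ for every finite $A$ with $|A|\ge D/8$.
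\end{lemma}

\begin{proof}
Take $\nu=\frac14\sum_{j\ge0}2^{-j/2}\nu_{2^j}$, with $\nu_r$ as in Lemma~\ref{lem:average}. We may assume that $c_0\le1/4$ in Theorem~\ref{thm:TT}. Given $A$, let $r$ be the least power of $2$ with $c_0Dr^2\ge2|A|$. Then $r^2\le8|A|/(c_0D)$ and $\nu(\partial_EA)\ge|A|/(96r^{3/2})$, which gives the claim.
\end{proof}

The second lemma divides an arbitrary rich set into groups of comparable sizes.

\begin{lemma}\label{lem:groups}
Let $X$ be rich. There are a set $H\subset X$ of \emph{roots} and, for each $u\in X$, a path $P_u$ in $X$ from $u$ to a root, with the following properties. Each path has at most three vertices. Each root is the end of between $s$ and $4s$ of the paths. Each vertex lies on at most $6s$ of the paths.
\end{lemma}

\begin{proof}
Go through $X$ in some order. If the current vertex $h$ has at least $s$ neighbours in $X$ that have not yet been claimed, make $h$ a root and let it claim exactly $s$ of them. Let $W$ be the set of all claimed vertices. Every non-root in $X$ has fewer than $s$ neighbours in $X\setminus W$, and hence more than $s$ neighbours in $W$.

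We assign each $u\in X\setminus(W\cup H)$ to a neighbour in $W$, in such a way that a root receives at most $s$ vertices and a non-root at most one. This is possible by Hall's theorem for locally finite graphs. Indeed, each such $u$ has more than $s$ neighbours in $W$. Conversely, a non-root in $W$ is adjacent to fewer than $s$ such vertices, and a root to at most $D\le s^2$.

If $u$ is claimed by $h$, put $P_u=(u,h)$. If $u$ is an unclaimed root, put $P_u=(u)$. If $u$ is assigned to $v$, put $P_u=(u,v)$ when $v$ is a root, and otherwise put $P_u=(u,v,h)$, where $h$ claimed $v$. Each root is the end of between $s$ and $3s+1$ paths. Each vertex is the start of one path and the middle of at most one.
\end{proof}

The third lemma removes the dependence between paths that share vertices.

\begin{lemma}\label{lem:coins}
Consider countably many \emph{routes} and countably many independent coins, each succeeding with probability $\pi$. A route $\gamma$ uses a finite number $n_\gamma$ of coins, and each coin is used by finitely many routes. Let $M>1$, $L>0$ and $\lambda_\gamma\ge0$ satisfy
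\begin{gather}
\pi(1-e^{-(M-1)x})\ge1-e^{-x}\qquad\text{for all }x\in[0,L],\label{eq:coin1}\\
\sum_{\gamma\text{ uses }a}M^{n_\gamma-1}\lambda_\gamma\le L\qquad\text{for every coin }a.\label{eq:coin2}
\end{gather}
Open each route independently with intensity $M^{n_\gamma}\lambda_\gamma$, and discard the routes that use a failed coin. The remaining set stochastically dominates the set obtained by opening each route independently with intensity $\lambda_\gamma$.
\end{lemma}

\begin{proof}
It suffices to consider finitely many routes. We remove the coins one at a time, each time dividing by $M$ the intensities of the routes that use the removed coin. We show that each step decreases the set of remaining routes stochastically.

Let $\xi$ be the measure given by the new intensities of the routes using the coin. Its total mass $x$ is at most $L$ by \eqref{eq:coin2}, and we may assume that $x>0$. Represent the open routes by Poisson processes. A Poisson process with mean $\xi$ is non-empty with probability $1-e^{-x}$. Given this event, it is dominated by one point of law $\xi/x$ together with an independent Poisson process with mean $\xi$.

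Before the step we have a Poisson process with mean $(M-1)\xi+\xi$, which is kept if the coin succeeds. With probability $\pi(1-e^{-(M-1)x})$, the coin succeeds and the first summand supplies a point of law $\xi/x$. So \eqref{eq:coin1} gives the required domination. All the other coins and routes are independent of these variables.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sprinkle}]
Fix a rich set $X$, and take $\nu$, $H$ and the paths $P_u$ from Lemmas~\ref{lem:weights} and \ref{lem:groups}. The \emph{group} of a root is the set of $u\in X$ whose path ends at that root. Write $d(y)=|N(y)\cap X|\in[2s,D]$. We consider two kinds of routes:
\begin{itemize}
\item a \emph{link} is a triple $(u,y,u')$ with $u,u'\in N(y)\cap X$, and it has weight $\dfrac1{sDd(y)}$;
\item a \emph{bridge} is a quadruple $(u,y,z,u')$ with $y\sim z$, $u\in N(y)\cap X$ and $u'\in N(z)\cap X$, and it has weight $\dfrac{\nu(\{y,z\})}{Dd(y)d(z)}$.
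\end{itemize}
We regard each route as an edge between the ends of $P_u$ and $P_{u'}$, and discard loops. This defines an infinite, locally finite multigraph $\mathcal H$ on $H$, whose weights we denote by $w$. We first show that $\mathcal H$ percolates, and then simulate its open edges in $G$.

\emph{Isoperimetry of $\mathcal H$.} Let $K\subset H$ be finite and non-empty, and let $U$ be the union of its groups. Define
\[f(y)=\frac{|N(y)\cap U|}{d(y)},\qquad\vol(K)=\sum_yf(y),\qquad A=\{y:f(y)>1/2\}.\]
The function $\vol$ is additive over disjoint sets. Moreover, $\vol(K)\ge|U|\ge s|K|$ and $|A|\le2\vol(K)$.

Counting the links with $u\in U$ and $u'\notin U$ gives
\begin{equation}\label{eq:links}
w(\partial_EK)\ge\frac1{sD}\sum_y|N(y)\cap U|\,(1-f(y))\ge\frac1{2sD}\sum_{y\notin A}|N(y)\cap U|.
\end{equation}
Counting the bridges, and using $f(y)(1-f(z))+f(z)(1-f(y))\ge|f(y)-f(z)|$, gives
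\begin{equation}\label{eq:bridges}
w(\partial_EK)\ge\frac1D\sum_{\{y,z\}\in E}\nu(\{y,z\})|f(y)-f(z)|=\frac1D\int_0^1\nu(\partial_E\{f>\tau\})\,d\tau.
\end{equation}

Call $K$ \emph{light} if $\vol(K)<D/4$, and \emph{heavy} otherwise. If $K$ is light, then $|A|<D/2$, so each $u\in U$ has at least $D/2$ neighbours outside $A$. By \eqref{eq:links},
\[w(\partial_EK)\ge\frac{|U|}{4s}\ge\frac{|K|}4.\]

Now let $K$ be heavy. If $|A|\ge\vol(K)/2$, then Lemma~\ref{lem:weights} applies to all the level sets in \eqref{eq:bridges} with $0<\tau\le1/2$, as they contain $A$. Hence $w(\partial_EK)\ge\frac12c_1(\vol(K)/(2D))^{1/4}$. Otherwise $\sum_{y\notin A}f(y)\ge\vol(K)/2$. Since $|N(y)\cap U|\ge2sf(y)$, inequality \eqref{eq:links} then gives $w(\partial_EK)\ge\vol(K)/(2D)$. In both cases,
\[w(\partial_EK)\ge c_2\bigl(4\vol(K)/D\bigr)^{1/4}\]
for a universal $c_2\in(0,1/8]$.

Put $J=\lceil\log_2D\rceil$ and
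\[\ell(K)=\begin{cases}\lfloor\log_2|K|\rfloor&\text{if $K$ is light},\\J+\lfloor\log_2(4\vol(K)/D)\rfloor&\text{if $K$ is heavy}.\end{cases}\]
Light sets have $|K|<D$, so $\ell(K)<J$ for them. It follows from the additivity of $|\cdot|$ and $\vol$ that $\ell$ is a rank. The sequence given by $a_k=4\cdot2^{-k}$ for $k<J$ and $a_{J+j}=2^{-j/4}/c_2$ for $j\ge0$ is admissible, and its sum is at most $8+7/c_2$. By Theorem~\ref{thm:criterion}, there is a universal $t\ge1$ such that $\mathcal H$ has an infinite cluster with positive probability at intensities $tw$.

\emph{Simulation in $G$.} Set
\[L_1=3^5\cdot18t,\qquad\eta=\tfrac12e^{-L_1},\qquad C_1=3000t,\qquad p=C_1/\sqrt D.\]
Call a route \emph{usable} if the vertices of $P_u\cup P_{u'}$ survive the thinning and its middle vertices ($y$, or $y$ and $z$) are open in the independent percolation with parameter $p$. A usable route gives an open walk in $G$ between its two roots. It thus suffices to show that the usable routes dominate percolation on $\mathcal H$ with intensities $tw$.

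First consider the coins of the middle vertices. The links through a given $y$ have total weight at most $1/s$, and the bridges through $y$ have total weight at most $2/D$. We apply Lemma~\ref{lem:coins} with $\pi=p$, $M=3/p$, $L=p/2$ and $\lambda_\gamma=3^6tw(\gamma)$. Condition \eqref{eq:coin1} holds because $p(1-e^{-2x/p})\ge x$ for $x\le p/2$. Condition \eqref{eq:coin2} holds because
\[3^6t\Bigl(\frac1s+\frac3p\cdot\frac2D\Bigr)\le\frac{3^6t(1+6/C_1)}{\sqrt D}\le\frac p2.\]
So the routes whose middle vertices are open dominate independent percolation with intensities $3^6tw$.

Next consider the coins of the thinning, which are independent of the previous ones. Each route uses at most six of them. Among the routes starting at a given $u\in X$, the links have total weight at most $1/s$ and the bridges at most $1/(2s)$. The same holds for the routes ending at $u$. Since a vertex lies on at most $6s$ of the paths $P_u$, each coin is used by routes of total weight at most $18$. We apply Lemma~\ref{lem:coins} with $\pi=1-\eta$, $M=3$, $L=L_1$ and $\lambda_\gamma=tw(\gamma)$. Condition \eqref{eq:coin2} holds by the choice of $L_1$. Condition \eqref{eq:coin1} reduces to $(1-\eta)(1+e^{-x})\ge1$, which holds because $e^{-x}\ge2\eta$ and $\eta\le1/2$. Since $3^{n_\gamma}\le3^6$, the usable routes dominate percolation with intensities $tw$, as required.
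\end{proof}

\end{document}
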